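\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bcd}{\boldsymbol{c}^{\#}}
\newcommand{\F}{\mathcal{F}_{s,L}}
\newcommand{\calN}{\mathcal{N}}

\title{A short proof of the separation rate for curve registration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collier showed that a generalized likelihood ratio test can decide whether two
noisy curves of Sobolev smoothness $s$ are translates of each other, at the
separation rate $(\sigma^2\sqrt{\log\sigma^{-1}})^{2s/(4s+1)}$. We give an
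elementary proof of this theorem, for the same test and with the same constant.
After exponentiation, the criterion minimized by the test becomes a product of
independent factors, the $j$th of which oscillates only $j$ times. The product
rule and Markov's inequality then give a deviation bound that holds for all
signals. The adaptive version of the theorem follows from the same bound.

\medskip\noindent
\textbf{Keywords:} adaptive testing, minimax hypothesis testing, shifted curve
model, total variation.
\end{abstract}

\section*{Introduction}

\subsection*{Curve registration}

Before aligning two noisy signals, one may want to know whether they can be
aligned at all. When the admissible deformations are translations, this is a
goodness-of-fit problem with an unknown common shape and an unknown shift. It
arises for instance in image matching, where a rotation of the image translates
the local descriptors. Collier and Dalalyan \cite{CD15} describe this and other
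applications.

\subsection*{Shifted curve model}

We work in the setting of Collier \cite{C12}. The Fourier coefficients
$\bc=(c_j)_{j\ge1}$ and $\bcd=(c_j^\#)_{j\ge1}$ of two periodic signals are
observed through
\[
Y_j=c_j+\sigma\xi_j,\qquad Y_j^\#=c_j^\#+\sigma\xi_j^\#,\qquad j\ge1 .
\]
The noise level $\sigma$ is known, and the real and imaginary parts of all the
$\xi_j,\xi_j^\#$ are independent standard Gaussian variables. A translation
multiplies the $j$th coefficient by $e^{-\ii j\tau}$, so the discrepancy between
the signals is measured by
\[
d^2(\bc,\bcd)=\inf_\tau\sum_{j\ge1}|c_j-e^{-\ii j\tau}c_j^\#|^2 .
\]
Throughout, $0<\sigma<1/e$, the integer part is denoted by $[\,\cdot\,]$, and
\[
\ell=\log\sigma^{-1},\qquad
\rho_\sigma(s)=\big(\sigma^2\sqrt\ell\,\big)^{\frac{2s}{4s+1}},\qquad
\F=\Big\{\boldsymbol u:\sum_{j\ge1}j^{2s}|u_j|^2\le L^2\Big\}.
\]
For a constant $C>0$, the null hypothesis and the alternative are
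\begin{align*}
\Theta_0&=\big\{(\bc,\bcd)\in l_2\times l_2:\ d(\bc,\bcd)=0\big\},\\
\Theta_1^{s,L}&=\big\{(\bc,\bcd)\in\F\times\F:\ d(\bc,\bcd)\ge C\rho_\sigma(s)\big\}.
\end{align*}

\subsection*{Minimax testing}

A test $\psi$ with values in $\{0,1\}$ is judged by its worst errors of first
and second kind,
\[
\alpha(\psi,\Theta_0)=\sup_{\Theta_0}\PP_{\bc,\bcd}(\psi=1),\qquad
\beta(\psi,\Theta_1^{s,L})=\sup_{\Theta_1^{s,L}}\PP_{\bc,\bcd}(\psi=0).
\]
For the detection of a single signal in $\F$, the smallest separation at which
both errors can be made small has order $\sigma^{4s/(4s+1)}$; see Ingster and
Suslina \cite{IS03}. Spokoiny \cite{S96} showed that an unknown smoothness costs
a power of $\log\log\sigma^{-1}$.

\subsection*{Composite null hypothesis testing}

For the shifted curve model, Dalalyan and Collier \cite{DC12,CD15} introduced a
generalized likelihood ratio test, found its limiting null distribution, and
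proved that it is consistent against fixed alternatives. The main theorem of
Collier \cite[Theorem~1]{C12} states that the test achieves the separation
$C\rho_\sigma(s)$, with an explicit $C$. The same paper obtains this rate
adaptively in $s$. It also shows, by a reduction to signal detection, that at
most the logarithmic factor could be improved.

The proof in \cite{C12} is the only one we know of, and its difficulty lies in
the second kind error. The statistic is a minimum over all shifts, and it is
split there into a signal part and three noise terms. The term linear in the
noise is turned into a normalized Gaussian process, whose derivative is computed
in order to apply an inequality of Berman \cite{B88}. The chi-square term is
handled by the Berry--Esseen inequality. The bilinear term requires a further
maximal inequality, imported from \cite{DC12}.

\subsection*{Our contribution}

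We prove the theorem without splitting the statistic. One estimate,
Lemma~\ref{lem:key}, replaces the three arguments above, that is, Lemmas~2 to~5
of \cite{C12} and the outside results on which they rest. Its proof consists in
completing a square, differentiating a product and applying Markov's inequality.
It needs no theory of Gaussian processes, no discretization of the shift and no
assumption on the signals. The only limit theorem used for Theorem~\ref{thm:main}
is the central limit theorem, which gives the level.

Several ingredients are borrowed. Exponential moments have been used for maxima
of random trigonometric polynomials since Salem and Zygmund \cite{SZ54}. For a
fixed shift, our computation is the usual Laplace transform bound for a
noncentral chi-square variable, as in Birg\'e \cite{B01}. Controlling a supremum
over a nuisance parameter through the variation of the sample path is the idea
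behind the bounds of Davies \cite{D87}. The comparison with the true shift under
the null hypothesis, the truncation estimate (Lemma~\ref{lem:bias}) and the
approximation of $s$ on a grid come from \cite{C12}, and are proved again here.
Our own step is to bound the variation one frequency at a time, after a
weighting that makes the bound independent of the signals.

\subsection*{Organization of the paper}

Sections~\ref{sec:nonadaptive} and~\ref{sec:adaptive} state the nonadaptive and
adaptive theorems, and Section~\ref{sec:discussion} comments on the method.
Sections~\ref{sec:proof1} and~\ref{sec:proof2} derive the theorems from two
lemmas, which are proved in Section~\ref{sec:lemmas}.

\section{Nonadaptive testing procedure}\label{sec:nonadaptive}

For a positive integer $N$ and a real threshold $q$, the statistic and the test
of \cite{C12} are
\[
\lambda_\sigma(N)=\frac1{4\sigma^2\sqrt N}\min_\tau\sum_{j=1}^N
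\big|Y_j-e^{-\ii j\tau}Y_j^\#\big|^2-\sqrt N,\qquad
\psi_\sigma(N,q)=\mathbf 1_{\{\lambda_\sigma(N)>q\}} .
\]

\begin{theorem}[Collier {\cite[Theorem 1]{C12}}]\label{thm:main}
Let $s,L,\kappa>0$ and $\alpha\in(0,1)$, and assume that
\begin{equation}\label{eq:C}
C^2>4L^2\kappa^{-2s}+\sqrt{\frac{256\,\kappa}{4s+1}} .
\end{equation}
Let $\psi_\sigma=\psi_\sigma(N_\sigma,q_\alpha)$, where
$N_\sigma=[\kappa\rho_\sigma(s)^{-1/s}]$ and $q_\alpha$ is the standard Gaussian
$(1-\alpha)$-quantile. Then
\[
\limsup_{\sigma\to0}\alpha(\psi_\sigma,\Theta_0)\le\alpha,\qquad
\lim_{\sigma\to0}\beta(\psi_\sigma,\Theta_1^{s,L})=0 .
\]
\end{theorem}

\begin{remark}
The statement in \cite{C12} is the case
$\kappa=c_{s,L}=(4sL^2\sqrt{4s+1})^{2/(4s+1)}$. This particular value plays no
role in the proof.
\end{remark}

The following notation is used in the rest of the paper. Put
\[
\mu_j(\tau)=\frac{c_j-e^{-\ii j\tau}c_j^\#}{2\sigma},\qquad
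z_j(\tau)=\frac{\xi_j-e^{-\ii j\tau}\xi_j^\#}{2},\qquad
\delta_\sigma(N)=\frac1{\sqrt N}\min_\tau\sum_{j=1}^N|\mu_j(\tau)|^2 .
\]
Then
\begin{equation}\label{eq:stat}
\min_\tau\sum_{j=1}^N|\mu_j(\tau)+z_j(\tau)|^2=N+\sqrt N\,\lambda_\sigma(N).
\end{equation}
The random functions $z_1,z_2,\dots$ are independent. For fixed $\tau$, each
$z_j(\tau)$ has density $\pi^{-1}e^{-|z|^2}$ on $\mathbb C$, so that
$|z_j(\tau)|^2$ is exponential with mean and variance $1$. Finally, set
\[
x_N=2\sqrt{\log N},\qquad t_N=x_N/\sqrt N .
\]
For $N\ge9$, the sequence $t_N$ is at most $1$ and decreases to $0$.

\subsection*{Heuristic for the constant $C$}

This paragraph is only a guide to the proof. For a single shift, the
standardized criterion falls $x$ below its mean with probability about
$e^{-x^2/2}$. As the shift runs over the circle, the $j$th summand oscillates $j$
times, and we shall pay a factor of order $1+2+\dots+N\asymp N^2$ for taking the
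minimum. Since $N^2e^{-x_N^2/2}=1$, the statistic should stay above roughly
$\delta_\sigma(N)-x_N$. Condition \eqref{eq:C} says that the signal left after
truncation exceeds this loss of $x_N$.

\section{Adaptive testing procedure}\label{sec:adaptive}

When $s$ is only known to lie in $[s_1,s_2]$, with $0<s_1<s_2$, the procedure of
\cite{C12} runs the test for several cut-offs and rejects if one of them does:
\begin{gather*}
\Sigma=\{s_1+k/\ell:\ k=0,1,\dots\}\cap[s_1,s_2],\qquad
\calN=\big\{[\rho_\sigma(S)^{-1/S}]:\ S\in\Sigma\big\},\\
\tilde\psi_\sigma=\max_{N\in\calN}\psi_\sigma\big(N,\sqrt{2\log\ell}\,\big).
\end{gather*}

\begin{theorem}[Collier {\cite[Theorem 2]{C12}}]\label{thm:adaptive}
For every $0<L_1\le L_2$, there is a constant $C$ such that
\[
\lim_{\sigma\to0}\alpha(\tilde\psi_\sigma,\Theta_0)=0,\qquad
\lim_{\sigma\to0}\ \sup_{L\in[L_1,L_2]}\ \sup_{s\in[s_1,s_2]}
\beta(\tilde\psi_\sigma,\Theta_1^{s,L})=0 .
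\]
\end{theorem}

\begin{remark}
Our proof works as soon as
\begin{equation}\label{eq:Cadapt}
C^2>4L_2^2+\sqrt{\frac{256\,K}{4s_1+1}},\qquad\text{where } K=e^{16/(4s_1+1)^2}.
\end{equation}
A remark in \cite{C12} indicates a different sufficient condition, which we do
not address. Neither condition implies the other.
\end{remark}

\section{Discussion}\label{sec:discussion}

\subsection*{Size of the signals}

The derivative of the criterion with respect to $\tau$ grows with the amplitude
of the signals. This is why the Sobolev radius enters the bound on the linear
term in \cite{C12}, and it would also enter the size of a uniform grid of shifts.
In contrast, the total variation of a function that oscillates $j$ times is
controlled by its height, however steep it is. The factors $g_j$ in the proof of
Lemma~\ref{lem:key} are weighted so that their height is bounded in terms of the
noise alone. Smoothness is then needed only to discard the frequencies above $N$.

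\subsection*{Optimality}

We have dealt with the upper bounds only. The lower bound of
\cite[Theorem~3]{C12} is already obtained in a few lines, by taking $\bcd=0$. As
in that paper, no optimality is claimed for the logarithmic factor or for the
constant in \eqref{eq:C}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof1}

Write $N=N_\sigma$. As $\sigma\to0$, we have $\log N\sim4\ell/(4s+1)$, and in
particular $N\to\infty$.

\subsection{First kind error}

On $\Theta_0$ we have $\delta_\sigma(N)=0$, so there is a nonrandom $\tau^*$ with
$\mu_j(\tau^*)=0$ for all $j\le N$. Taking $\tau=\tau^*$ in \eqref{eq:stat} shows
that, for all $N$ and $q$,
\begin{equation}\label{eq:null}
\alpha\big(\psi_\sigma(N,q),\Theta_0\big)\le\PP\big(\Gamma_N>N+q\sqrt N\big),
\end{equation}
where $\Gamma_N$ is a sum of $N$ independent standard exponential variables. For
$q=q_\alpha$, the right-hand side tends to $\alpha$ by the central limit theorem.

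\subsection{Second kind error}

By Lemma~\ref{lem:bias} and \eqref{eq:C}, every pair in $\Theta_1^{s,L}$ satisfies
\[
\delta_\sigma(N)\ge b\sqrt\ell,\qquad\text{where }
b=\frac{C^2-4L^2\kappa^{-2s}}{4\sqrt\kappa}>\frac4{\sqrt{4s+1}} .
\]
Since $t_N\to0$ and $x_N\sim4\sqrt{\ell/(4s+1)}$, we have, for $\sigma$ small
enough,
\[
q_\alpha\le\frac{b\sqrt\ell}{1+2t_N}-x_N-1 .
\]
Lemma~\ref{lem:key} with $u=1$ then gives
$\beta(\psi_\sigma,\Theta_1^{s,L})\le9e^{-x_N}\to0$. \qed

\section{Proof of Theorem~\ref{thm:adaptive}}\label{sec:proof2}

Write $q=\sqrt{2\log\ell}$ and $\varepsilon=\sigma^2\sqrt\ell$. Then
$\sigma^2\le\varepsilon\le1$ and
$\rho_\sigma(s)^{-1/s}=\varepsilon^{-2/(4s+1)}$. Hence every $N\in\calN$ satisfies
\begin{equation}\label{eq:range}
N_*:=\big[\varepsilon^{-2/(4s_2+1)}\big]\le N\le\sigma^{-4/(4s_1+1)},
\end{equation}
and $N_*$ grows faster than any power of $\ell$.

\subsection{First kind error}

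Let $y=N+q\sqrt N$. The function $-v^Ne^{-v}$ is a primitive of
$(v-N)v^{N-1}e^{-v}$, so
\[
\PP(\Gamma_N>y)\le\int_y^\infty\frac{v-N}{y-N}\,\frac{v^{N-1}e^{-v}}{(N-1)!}\,dv
=\frac{\sqrt N\,y^Ne^{-y}}{q\,N!}
\le\frac1q\exp\Big\{-\frac{q^2}2+\frac{q^3}{3\sqrt N}\Big\}.
\]
The last step uses Stirling's bound $N!\ge\sqrt N(N/e)^N$ and the inequality
$\log(1+w)\le w-w^2/2+w^3/3$ at $w=q/\sqrt N$. Summing \eqref{eq:null} over
$N\in\calN$, we obtain
\[
\alpha(\tilde\psi_\sigma,\Theta_0)\le
\frac{1+(s_2-s_1)\ell}{q\,\ell}\,\exp\Big\{\frac{q^3}{3\sqrt{N_*}}\Big\}
\longrightarrow0 .
\]

\subsection{Second kind error}

Assume \eqref{eq:Cadapt}. Given $s\in[s_1,s_2]$, choose $S\in\Sigma$ with
$0\le s-S\le1/\ell$. The corresponding element of $\calN$ can be written
$N=[\kappa\rho_\sigma(s)^{-1/s}]$, where
\[
\log\kappa=\frac{8(s-S)}{(4S+1)(4s+1)}\,\log\frac1\varepsilon\in[0,\log K],
\]
because $0\le\log(1/\varepsilon)\le2\ell$. By Lemma~\ref{lem:bias}, for
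$L\le L_2$, every pair in $\Theta_1^{s,L}$ satisfies
\[
\delta_\sigma(N)\ge b\sqrt\ell,\qquad\text{where }
b=\frac{C^2-4L_2^2}{4\sqrt K}>\frac4{\sqrt{4s_1+1}} .
\]
Since $t_{N_*}\to0$ and $q=o(\sqrt\ell)$, it follows from \eqref{eq:range} that
\[
\frac{\delta_\sigma(N)}{1+2t_N}-x_N-1\ge
\Big(\frac b{1+2t_{N_*}}-\frac4{\sqrt{4s_1+1}}\Big)\sqrt\ell-1\ge q
\]
for all $\sigma$ below a threshold that does not depend on $s$ or $L$. The test
$\tilde\psi_\sigma$ accepts only if $\lambda_\sigma(N)\le q$. Thus
Lemma~\ref{lem:key} with $u=1$ gives
$\beta(\tilde\psi_\sigma,\Theta_1^{s,L})\le9e^{-x_{N_*}}$, a bound that is free
of $s$ and $L$ and tends to $0$. \qed

\section{Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:bias}
Let $(\bc,\bcd)\in\Theta_1^{s,L}$ and $N=[\kappa\rho_\sigma(s)^{-1/s}]\ge1$, and
assume that $C^2\ge4L^2\kappa^{-2s}$. Then
\[
\delta_\sigma(N)\ge\frac{C^2-4L^2\kappa^{-2s}}{4\sqrt\kappa}\,\sqrt\ell .
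\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_\sigma(s)$. For every $\tau$,
\[
\sum_{j>N}|c_j-e^{-\ii j\tau}c_j^\#|^2\le2\sum_{j>N}\big(|c_j|^2+|c_j^\#|^2\big)
\le4L^2(N+1)^{-2s}\le4L^2\kappa^{-2s}\rho^2 .
\]
The sum over $j\le N$ is therefore at least $(C^2-4L^2\kappa^{-2s})\rho^2$. It
remains to divide by
$4\sigma^2\sqrt N\le4\sigma^2\sqrt\kappa\,\rho^{-1/(2s)}
=4\sqrt\kappa\,\rho^2/\sqrt\ell$.
\end{proof}

\begin{lemma}\label{lem:key}
For all sequences $\bc,\bcd$, all $N\ge9$ and all $u>0$,
\[
\PP_{\bc,\bcd}\Big(\lambda_\sigma(N)\le\frac{\delta_\sigma(N)}{1+2t_N}-x_N-u\Big)
\le9\,e^{-ux_N}.
\]
\end{lemma}

\begin{proof}
Write $x=x_N$ and $t=t_N\in(0,1]$, and define
\[
g_j(\tau)=\exp\Big\{\frac t{1+2t}\,|\mu_j(\tau)|^2-t\,|\mu_j(\tau)+z_j(\tau)|^2\Big\},
\qquad g=\prod_{j=1}^Ng_j .
\]

\emph{One factor.} For $a>0$ and $\mu,z\in\mathbb C$, completing the square gives
\[
t|\mu+z|^2+a|z|^2=(t+a)\Big|z+\frac{t\mu}{t+a}\Big|^2+\frac{at}{t+a}|\mu|^2 .
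\]
With $a=1$, this identity evaluates the Gaussian integral
\begin{equation}\label{eq:mean}
\E\,g_j(\tau)=\frac1{1+t}\exp\Big\{\Big(\frac t{1+2t}-\frac t{1+t}\Big)|\mu_j(\tau)|^2\Big\}
\le\frac1{1+t}.
\end{equation}
With $a=1/2$, it shows that, for every $\tau$,
\[
g_j(\tau)\le e^{|z_j(\tau)|^2/2}\le e^{(|\xi_j|^2+|\xi_j^\#|^2)/4},
\]
and the last variable has expectation $(\sqrt2)^4=4$. Now
$|v-e^{-\ii j\tau}w|^2=|v|^2+|w|^2-2\operatorname{Re}(v\overline we^{\ii j\tau})$
for all $v,w\in\mathbb C$, so $\log g_j(\tau)$ has the form
$A+B\cos(j\tau+\varphi)$. Hence the positive function $g_j$ rises once and falls
once in each period of length $2\pi/j$, unless it is constant. In either case,
\begin{equation}\label{eq:variation}
\E\int_0^{2\pi}|g_j'(\tau)|\,d\tau\le2j\,\E\max_\tau g_j(\tau)\le8j .
\end{equation}

\emph{The product.} By periodicity and the product rule,
\[
\max_\tau g(\tau)\le g(0)+\frac12\int_0^{2\pi}|g'|
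\le g(0)+\frac12\sum_{j=1}^N\int_0^{2\pi}|g_j'|\prod_{k\ne j}g_k .
\]
The functions $g_1,\dots,g_N$ are independent, so Tonelli's theorem,
\eqref{eq:mean} and \eqref{eq:variation} give
\begin{equation}\label{eq:max}
\E\max_\tau g(\tau)\le\frac1{(1+t)^N}+\frac{2N(N+1)}{(1+t)^{N-1}}
\le\frac{9N^2}{(1+t)^N}\le9\,e^{x^2-Nt}.
\end{equation}
Here we used $t\le1$, then $\log(1+t)\ge t-t^2/2$, $Nt^2=x^2$ and $N^2=e^{x^2/2}$.

\emph{Conclusion.} Evaluating $g$ at a shift that attains the minimum in
\eqref{eq:stat}, and using $t\sqrt N=x$, we find
\[
\max_\tau g(\tau)\ge
\exp\Big\{x\Big(\frac{\delta_\sigma(N)}{1+2t}-\lambda_\sigma(N)\Big)-Nt\Big\}.
\]
On the event in the statement, this is at least $e^{ux}e^{x^2-Nt}$. Markov's
inequality and \eqref{eq:max} finish the proof.
\end{proof}

\end{document}
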